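\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=black}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\esp}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ml}{\mathcal{M}_{\lambda}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\un}{\mathbf{1}}

\title{A short construction and characterization of the\\ $\infty$-parent spatial $\Lambda$-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

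\begin{document}
\maketitle

\begin{abstract}
The $\infty$-parent spatial $\Lambda$-Fleming-Viot process (SLFV) is a model of population expansion due to Louvet. She obtained it as the limit of the $k$-parent SLFV and characterized it by a martingale problem. We give a short proof of these results, in every dimension, for every initial condition and under the original assumptions on the radii of reproduction events. One formula defines the process for all $k\le\infty$. Convergence then follows from dominated convergence, the martingale property from Mecke's formula, and uniqueness from a weighted supremum estimate. No tightness argument and no dual process is needed. As a complement, we settle the uniqueness question left open by Louvet: under the standard moment condition, the martingale problem is well-posed if and only if the measure governing the radii is finite.
\end{abstract}

\noindent\textbf{\textit{Running headline:}} A short construction of the $\infty$-parent SLFV

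\tableofcontents

\section{Introduction}

A population invading an empty habitat can be described as a favoured genetic type spreading among fictitious ``ghost'' individuals. Louvet \cite{L} implemented this idea within the spatial $\Lambda$-Fleming-Viot framework of \cite{BEV}, in which reproduction takes place in balls given by a space-time Poisson point process. She considered two rules.
\begin{itemize}
\item In the $k$-parent SLFV, an event samples $k$ points in its ball. The ball becomes occupied if one of these points is occupied, and empty otherwise.
\item In the $\infty$-parent SLFV, the ball becomes occupied as soon as its occupied part has positive volume.
\end{itemize}
The main result of \cite{L}, stated there as Theorems 2.9, 2.10 and 2.14, has three parts. The $k$-parent processes can be coupled monotonically, which defines the $\infty$-parent process. They converge to it in Skorokhod space. The limit solves the expected martingale problem, and is its only solution under an additional moment condition.

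The proof in \cite{L} identifies the coupled processes through their duals, establishes tightness, and passes to the limit in the martingale problem, whose limiting operator is discontinuous. For uniqueness, it constructs a dual growth process, controls it by a covering process and a branching process, and extends both the forward and the dual martingale problems to discontinuous test functions. Louvet and V\'eber \cite{LV} carried these constructions over to bounded elliptical events in the plane. For $d=2$ and a finite radius measure with bounded support, Louvet and Roberts \cite{LR} gave a set-valued construction by chains of events, and identified it with the process of \cite{L} under a condition on the initial set.

Our aim is a direct proof of the whole result. It rests on two observations.
\begin{enumerate}
\item Almost every point of space is covered by finitely many events in finite time. If types are defined through lineages of finite length, the history of such a point up to time $T$ is therefore the same for all large $k$ and for $k=\infty$. Integration over space gives locally uniform convergence of the paths. Moreover the limit obeys the same update rule as the approximations, so a single computation gives the martingale problem for every $k\le\infty$.
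\item The limiting operator acts explicitly on a family of functions that determines laws. This gives a closed linear equation for the difference of two solutions, and the equation forces a weighted supremum of this difference to vanish.
\end{enumerate}

Several ingredients are borrowed. Reading types along backward paths is the graphical method of Harris \cite{Ha}, developed for the SLFV in \cite{VW}. Three ideas come from \cite{L}: attaching an infinite sequence of parents to each event, testing whether a region is empty, and counting the unit balls needed to cover a boundary. The moment of order $2d-1$ produced by this count also appears in Hall's work on continuum percolation \cite{Hall}. Our supremum estimate is an analytic substitute for duality, modelled on the drift criterion for non-explosion of jump processes \cite{Ch,Sp}. No result of \cite{L} is used. Beyond elementary measure theory, the proof of the main result relies only on Mecke's formula and on the usual reduction of uniqueness to one-dimensional distributions. Both are stated below.

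Section~\ref{sec:results} contains the statements. Section~\ref{sec:construction} treats construction, convergence and existence, and Section~\ref{sec:uniqueness} treats uniqueness. Section~\ref{sec:complements} proves two complements, on which the main result does not depend. Section~\ref{sec:technical} checks that the $k$-parent SLFV itself is unambiguously defined.

\section{Definitions and main results}\label{sec:results}

\subsection{The $k$-parent SLFV}

\paragraph{Notation}
Fix $d\ge1$. Balls are open, $|A|$ is the Lebesgue measure of $A\subseteq\rd$, and $V_r=|B(0,r)|$. The state space $\ml$ consists of the measures
\[
\big(\omega(z)\delta_0(d\kappa)+(1-\omega(z))\delta_1(d\kappa)\big)\,dz
\]
on $\rd\times\{0,1\}$, where $\omega:\rd\to\{0,1\}$ is Borel. It carries the vague topology. We identify such a measure with its density $\omega$, up to null sets. As in \cite{L}, $\omega=1$ on the empty region and $\omega=0$ on the occupied one.

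Write $\langle\omega,f\rangle=\int\omega(z)f(z)\,dz$. Vague convergence is the convergence of $\langle\cdot,f\rangle$ for all $f\in C_c(\rd)$, or equivalently for all $f\in L^1(\rd)$. Since densities are $\{0,1\}$-valued,
\[
\rho(\omega',\omega):=\int|\omega'(z)-\omega(z)|\,e^{-\|z\|}dz=\big\langle\omega'-\omega,\,(1-2\omega)e^{-\|\cdot\|}\big\rangle .
\]
Hence the separable metric $\rho$ induces the topology of $\ml$, and the maps $\langle\cdot,f\rangle$ generate its Borel $\sigma$-field. We denote by $D_{\ml}[0,\infty)$ the Skorokhod space of c\`adl\`ag $\ml$-valued paths.

Throughout the article, $\mu$ is a $\sigma$-finite measure on $(0,\infty)$, possibly of infinite mass, such that
\begin{equation}\label{eq:C1}
\gamma:=\int_0^\infty V_r\,\mu(dr)<\infty .
\end{equation}
Let $\nu$ be the measure on balls obtained as the image of $dx\,\mu(dr)$ under $(x,r)\mapsto B(x,r)$. Then $\nu\{B:z\in B\}=\gamma$ for every $z$, so that
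\begin{equation}\label{eq:fubini}
\int\Big(\int_B|f(z)|\,dz\Big)\nu(dB)=\gamma\|f\|_1 .
\end{equation}
For a ball $B$, set
\[
\Theta_B^+\omega=\omega\un_{B^c}+\un_B,\qquad \Theta_B^-\omega=\omega\un_{B^c},\qquad p_B(\omega)=\frac1{|B|}\int_B\omega(z)\,dz .
\]
These three maps are jointly continuous in $\omega$ and in the centre and radius of $B$.

\paragraph{Martingale problem}
For $k\in\{2,3,\dots,\infty\}$, with the convention $p^\infty=\un_{\{p=1\}}$, put
\begin{equation}\label{eq:L}
\lcal^k\Psi(\omega)=\int\Big[p_B(\omega)^k\,\Psi(\Theta_B^+\omega)+\big(1-p_B(\omega)^k\big)\Psi(\Theta_B^-\omega)-\Psi(\omega)\Big]\nu(dB)
\end{equation}
whenever the integral converges. The \emph{test functions} are the functions $\Psi=F(\langle\cdot,f\rangle)$ with $F\in C^1(\mathbb R)$ and $f\in C_c(\rd)$. On them, \eqref{eq:L} is the operator $\lcal^k_\mu$ of \cite{L}. If $c$ is the maximum of $|F'|$ on $[-\|f\|_1,\|f\|_1]$, then
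\begin{equation}\label{eq:lip}
|\Psi(\Theta_B^\pm\omega)-\Psi(\omega)|\le c\int_B|f(z)|\,dz ,
\end{equation}
so $\lcal^k\Psi$ is bounded by \eqref{eq:fubini}. A process $(\omega_t)_{t\ge0}$ with paths in $D_{\ml}[0,\infty)$ is a \emph{solution for $\lcal^k$} if
\[
\Psi(\omega_t)-\Psi(\omega_0)-\int_0^t\lcal^k\Psi(\omega_s)\,ds
\]
is a martingale for every test function $\Psi$. The martingale problem is \emph{well-posed} if, for every initial condition, a solution exists and is unique in law.

For finite $k$, the \emph{$k$-parent SLFV} is by definition the solution for $\lcal^k$. This definition presupposes uniqueness, which is proved in \cite{EVY} for $k=2$. A proof for all finite $k$ is included as Lemma~\ref{lem:finitek}.

\subsection{The $\infty$-parent SLFV}

The next two theorems contain Theorems 2.9, 2.10 and 2.14 of \cite{L}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:C1}, and let $\omega_0:\rd\to\{0,1\}$ be Borel. On a single probability space there are random Borel functions $\omega^k_t:\rd\to\{0,1\}$, for $t\ge0$ and $2\le k\le\infty$, such that $\omega^k_0=\omega_0$ and the following hold.
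\begin{enumerate}
\item[(i)] For all $t$ and $z$, the sequence $(\omega^k_t(z))_{k\ge2}$ is nonincreasing, with limit $\omega^\infty_t(z)$.
\item[(ii)] Almost surely, all the paths $t\mapsto\omega^k_t$ lie in $D_{\ml}[0,\infty)$, and for every $T>0$,
\[
\sup_{t\le T}\rho(\omega^k_t,\omega^\infty_t)\xrightarrow[k\to\infty]{}0 .
\]
In particular, $\omega^k$ converges to $\omega^\infty$ in distribution in $D_{\ml}[0,\infty)$.
\item[(iii)] For each $k\le\infty$, the $\ml$-valued process $\omega^k$ is Markov and is a solution for $\lcal^k$.
\end{enumerate}
\end{thm}

The process $\omega^\infty$ is the \emph{$\infty$-parent SLFV}. Its law does not depend on the monotone coupling chosen, since its finite-dimensional distributions are the limits of those of the $k$-parent SLFV.

\begin{thm}\label{thm:unique}
Assume that
\begin{equation}\label{eq:C2}
\int_0^\infty(1+r)^{2d-1}\mu(dr)<\infty .
\end{equation}
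Then any two solutions for $\lcal^\infty$ with the same initial law have the same law. The martingale problem is thus well-posed, and its solution is the $\infty$-parent SLFV.
\end{thm}

The hypothesis made in \cite{L} is that, for some $R>0$ and a certain constant $a_d>0$,
\[
\sum_{n\ge1}(a_dn^{d-1}+1)\int_{(n-1)R}^{nR}(R+r)^d\mu(dr)<\infty .
\]
It is equivalent to \eqref{eq:C2}, because $n$ and $R+r$ are both comparable to $1+r$ on the $n$-th interval.

\subsection{Two complements}

Consider a Poisson point process of pairs $(s,B)$, $s>0$, with intensity $ds\,\nu(dB)$. A \emph{chain} is a finite nonempty sequence $(s_1,B_1),\dots,(s_n,B_n)$ of its points with $s_1<\dots<s_n$ and $B_i\cap B_{i+1}\ne\emptyset$ for $i<n$. For a Borel set $A$, let $G_t(A)$ be the union of $A$ and of the last balls of all chains with $|B_1\cap A|>0$ and $s_n\le t$. The following description of the process as a self-dual growth model corresponds to Propositions 2.18 and 2.19 of \cite{L}; compare also \cite{LR}.

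\begin{prop}\label{prop:growth}
Assume \eqref{eq:C1}, and let $A=\{\omega_0=0\}$. One can realize $\omega^\infty$ and $G$ together so that, almost surely, $\{\omega^\infty_t=0\}=G_t(A)$ up to a null set for every $t$. Moreover, for every Borel set $E$ and every $t\ge0$,
\[
\proba\big(|E\cap G_t(A)|=0\big)=\proba\big(|A\cap G_t(E)|=0\big).
\]
\end{prop}

Whether uniqueness holds without \eqref{eq:C2} is left open in \cite[Section 5.1]{L}. The answer is as follows.

\begin{thm}\label{thm:sharp}
Assume \eqref{eq:C1}. The martingale problem for $\lcal^\infty$ is well-posed if and only if $\mu$ is finite.
\end{thm}

\section{Construction of the $\infty$-parent SLFV}\label{sec:construction}

This section proves Theorem~\ref{thm:main}.

\subsection{One definition for all values of $k$}

Let $\Pi$ be a Poisson point process of \emph{events} $(s,B,y)$, where $s>0$, $B$ is a ball and $y=(y_j)_{j\ge1}$, with intensity
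\[
m=ds\,\nu(dB)\,\mathrm{Unif}(B)^{\otimes\mathbb N}(dy).
\]
The event \emph{covers} the points of $B$, and the $y_j$ are its \emph{parents}. Call a point \emph{regular} if it is covered by finitely many events in each bounded time interval. A given point is covered at rate $\gamma<\infty$. By Fubini's theorem, after discarding a set of probability zero, we may assume that almost every point is regular and that events occur at distinct times.

\begin{defn}\label{def:lineage}
Let $2\le k\le\infty$, and let $I_0$ be $(0,t]$ or $(0,t)$. A $k$-lineage of $z$ on $I_0$ is a finite sequence $z=z_0,z_1,\dots,z_n$, $n\ge0$, for which there are events $e_1,\dots,e_n$, at times $s_1,\dots,s_n$, such that, with $I_i=(0,s_i)$:
\begin{itemize}
\item for $1\le i\le n$, $e_i$ is the last event in $I_{i-1}$ covering $z_{i-1}$, and $z_i$ is one of its first $k$ parents (any of its parents if $k=\infty$);
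\item no event in $I_n$ covers $z_n$.
\end{itemize}
Set $\omega^k_t(z)=0$ if some $k$-lineage of $z$ on $(0,t]$ has $\omega_0(z_n)=0$, and $\omega^k_t(z)=1$ otherwise. Define $\omega^k_{t-}(z)$ in the same way, using $(0,t)$.
\end{defn}

There are countably many choices of events and parents, so both quantities are jointly measurable in $(t,z,\Pi)$. They depend only on the events in $(0,t]$ and $(0,t)$ respectively. The definition requires no bound on the number of lineages.

\begin{lem}\label{lem:basic}
Assertion (i) of Theorem~\ref{thm:main} holds. Moreover, for every $k\le\infty$:
\begin{enumerate}
\item[(a)] At an event $(s,B,y)$, we have $\omega^k_s=\Theta_B^+\omega^k_{s-}$ if $\omega^k_{s-}(y_j)=1$ for all $j\le k$, and $\omega^k_s=\Theta_B^-\omega^k_{s-}$ otherwise.
\item[(b)] If $z$ is regular, then $t\mapsto\omega^k_t(z)$ is a right-continuous step function, starting at $\omega_0(z)$, with left limits $\omega^k_{t-}(z)$. It can jump only when an event covers $z$.
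\end{enumerate}
\end{lem}

\begin{proof}
The set of $k$-lineages increases with $k$. An $\infty$-lineage is finite, so it is a $k$-lineage for some finite $k$. This gives (i). If $z\in B$, a $k$-lineage of $z$ on $(0,s]$ consists of $z$ followed by a $k$-lineage on $(0,s)$ of some $y_j$ with $j\le k$. This gives (a) on $B$. Finally, the lineages of $z$ on $I_0$ depend on $I_0$ only through the set of events in $I_0$ that cover $z$. This gives (a) outside $B$, as well as (b).
\end{proof}

\subsection{Convergence as $k\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:basic}(b) and dominated convergence, $t\mapsto\omega^k_t$ is c\`adl\`ag for $\rho$, with left limits $\omega^k_{t-}$. For regular $z$, the supremum of $|\omega^k_t(z)-\omega^\infty_t(z)|$ over $t\le T$ is a maximum over finitely many times that do not depend on $k$. By (i), it tends to $0$. Dominated convergence now gives
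\[
\sup_{t\le T}\rho(\omega^k_t,\omega^\infty_t)\le\int\sup_{t\le T}|\omega^k_t(z)-\omega^\infty_t(z)|\,e^{-\|z\|}dz\xrightarrow[k\to\infty]{}0 .
\]
Locally uniform convergence implies convergence in the Skorokhod topology.
\end{proof}

\subsection{The martingale problem}

We use Mecke's formula \cite[Theorem 4.1]{LP}:
\[
\esp\sum_{e\in\Pi}g(e,\Pi\setminus\{e\})=\int\esp\,g(e,\Pi)\,m(de)
\]
for every measurable $g$ which is nonnegative or satisfies $\int\esp|g(e,\Pi)|\,m(de)<\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix $k\le\infty$ and write $\omega_t=\omega^k_t$. Let $\Psi=F(\langle\cdot,f\rangle)$ be a test function and $X_t=\langle\omega_t,f\rangle$. For regular $z$, the increments of $t\mapsto\omega_t(z)$ are the sums of its jumps. By \eqref{eq:fubini}, the sum of $\int_B|f|$ over the events up to time $t$ has finite mean $t\gamma\|f\|_1$. Fubini's theorem therefore shows that, almost surely, the increments of $X$ are the absolutely convergent sums of its jumps at events. By the chain rule for functions of finite variation, the same is true of $F(X)$. Thus, by Lemma~\ref{lem:basic}(a), for $t<u$,
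\[
\Psi(\omega_u)-\Psi(\omega_t)=\sum_{(s,B,y)\in\Pi,\ t<s\le u}\big[\Psi(\Theta_B^\pm\omega_{s-})-\Psi(\omega_{s-})\big],
\]
where the sign is $+$ exactly when $\omega_{s-}(y_j)=1$ for all $j\le k$. For fixed $\omega_{s-}$ and $y$ distributed as $\mathrm{Unif}(B)^{\otimes\mathbb N}$, this has probability $p_B(\omega_{s-})^k$, including when $k=\infty$.

Let $Z$ be a bounded measurable function of the events up to time $t$. Neither $Z$ nor $\omega_{s-}$ is affected by an event at time $s>t$. Mecke's formula, which applies by \eqref{eq:fubini} and \eqref{eq:lip}, gives
\[
\esp\big[Z\,(\Psi(\omega_u)-\Psi(\omega_t))\big]=\esp\Big[Z\int_t^u\lcal^k\Psi(\omega_{s-})\,ds\Big].
\]
Since $\omega_{s-}=\omega_s$ for all but countably many $s$, this is the martingale property.

Cutting lineages at time $t$ shows that $(\omega_{t+s})_{s\ge0}$ is given by Definition~\ref{def:lineage}, applied to $\omega_t$ and to the shifted events after $t$. These events are independent of the past. Changing the initial function on a given null set almost surely changes the process only on that set, as no parent falls in it. Hence the process is Markov in $\ml$.
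\end{proof}

\section{Uniqueness for the limiting martingale problem}\label{sec:uniqueness}

This section proves Theorem~\ref{thm:unique}. We use the following standard fact \cite[Theorem 4.4.2 and Corollary 4.4.3]{EK}, valid on a separable metric space for an operator whose domain and range consist of bounded Borel functions. If any two c\`adl\`ag solutions with the same initial law have the same one-dimensional distributions, then any two such solutions have the same law.

So let $(\omega_t)$ and $(\omega'_t)$ be two solutions for $\lcal^\infty$ with the same initial law, and set
\[
w_t(\Psi)=\esp\,\Psi(\omega_t)-\esp\,\Psi(\omega'_t).
\]
We must show that $w_t=0$. For test functions we know that
\begin{equation}\label{eq:w}
w_t(\Psi)=\int_0^tw_s(\lcal^\infty\Psi)\,ds .
\end{equation}

\subsection{A closed equation}

For a ball $D$, let $\acal_D$ be the $\sigma$-field on $\ml$ generated by the maps $\langle\cdot,f\rangle$ with $f\in C_c(D)$, or equivalently with $f\in L^1(D)$. If $\Psi$ is $\acal_D$-measurable, then so is $\Psi\circ\Theta_B^\pm$, and $\Psi\circ\Theta_B^\pm=\Psi$ when $B\cap D=\emptyset$.

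\begin{lem}\label{lem:local}
If $\mu$ is finite, then \eqref{eq:w} holds for every bounded $\acal_D$-measurable $\Psi$.
\end{lem}

\begin{proof}
Only the balls meeting $D$ contribute to $\lcal^\infty\Psi$. They have finite $\nu$-measure, by \eqref{eq:C1} and the finiteness of $\mu$. So the bounded $\acal_D$-measurable functions satisfying \eqref{eq:w} form a vector space closed under bounded pointwise limits. This space contains the test functions $\exp\langle\cdot,f\rangle$, $f\in C_c(D)$, which include the constant $1$, are stable under products and generate $\acal_D$. The functional monotone class theorem concludes the proof.
\end{proof}

Fix a ball $K$, and let $\ocal$ be the family of bounded open subsets of $\rd$, including $\emptyset$. For $E\in\ocal$, put
\begin{gather*}
H_E(\omega)=\un_{\{\omega=1\text{ a.e.\ on }E\}},\qquad
\Gamma(E)=\{B:B\cap\partial E\ne\emptyset\},\qquad q(E)=\nu(\Gamma(E)),\\
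\Delta(E)=\{B:B\cap E=\emptyset,\ B\cap K\neq\emptyset\}.
\end{gather*}
Since balls are open and connected, $\Gamma(E)$ consists of the balls that meet $E$ without being contained in it.

\begin{lem}\label{lem:closed}
Let $E\in\ocal$, and let $\Phi$ be bounded and $\acal_K$-measurable. If $\mu$ is finite, then
\begin{equation}\label{eq:closed}
\lcal^\infty(H_E\Phi)+q(E)H_E\Phi=\int_{\Gamma(E)}H_{E\cup B}\,\Phi\;\nu(dB)+\int_{\Delta(E)}(H_{E\cup B}-H_E)(\Phi-\Phi\circ\Theta_B^-)\,\nu(dB).
\end{equation}
\end{lem}

\begin{proof}
We have $p_B^\infty=H_B$, and $\Theta^+_B\omega=\omega$ in $\ml$ when $H_B(\omega)=1$. The integrand in \eqref{eq:L} is therefore $(H_B-1)(\Psi-\Psi\circ\Theta_B^-)$. Take $\Psi=H_E\Phi$, and note that $H_BH_E=H_{E\cup B}$.

If $B$ meets $E$, then $H_E\circ\Theta_B^-=0$. The integrand is $(H_{E\cup B}-H_E)\Phi$, which vanishes unless $B\in\Gamma(E)$. If $B$ does not meet $E$, then $H_E\circ\Theta_B^-=H_E$. The integrand is $(H_{E\cup B}-H_E)(\Phi-\Phi\circ\Theta_B^-)$, which vanishes unless $B\in\Delta(E)$.
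\end{proof}

\subsection{The weighted estimate}

Apart from making $\mu$ finite, Condition~\eqref{eq:C2} is used only in the next lemma.

\begin{lem}\label{lem:weight}
Assume \eqref{eq:C2}. There are a function $N:\ocal\to[1,\infty)$ and a constant $C<\infty$ such that:
\begin{enumerate}
\item[(a)] for each $n$, the function $q$ is bounded on $\{E:N(E)\le n\}$;
\item[(b)] for each $E$, we have $N(E\cup B)\le N(E)+h_E(B)$ for a measurable $h_E\ge0$ with
\[
\int_{\Gamma(E)\cup\Delta(E)}h_E\,d\nu\le CN(E).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $N(E)$ be the least number of unit balls covering $K\cup\partial E$. A ball of radius $r$ in $\Gamma(E)\cup\Delta(E)$ meets one of them, so its centre lies in a set of volume at most $N(E)V_{1+r}$. In particular $q(E)\le N(E)\int V_{1+r}\,\mu(dr)$, which gives (a).

A sphere of radius $r$ can be covered by at most $c_d(1+r)^{d-1}$ unit balls, and $\partial(E\cup B)\subseteq\partial E\cup\partial B$. So (b) holds with $h_E(B(x,r))=c_d(1+r)^{d-1}$ and $C=c_dV_1\int(1+r)^{2d-1}\mu(dr)$.
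\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\beta=2C+4\nu\{B:B\cap K\ne\emptyset\}$ and
\[
a=\sup\frac{e^{-(\beta+1)t}\,|w_t(H_E\Phi)|}{N(E)}\le2,
\]
where the supremum runs over $t\ge0$, $E\in\ocal$ and $\acal_K$-measurable $\Phi$ with $|\Phi|\le1$. Fix such $E$ and $\Phi$. Write $q=q(E)$ and $N=N(E)$, and let $R$ be the right-hand side of \eqref{eq:closed}. Lemma~\ref{lem:local}, with $D\supseteq E\cup K$, gives
\[
w_t(H_E\Phi)=\int_0^t\big[w_s(R)-q\,w_s(H_E\Phi)\big]ds,
\qquad\text{that is,}\qquad
w_t(H_E\Phi)=\int_0^te^{-q(t-s)}w_s(R)\,ds .
\]
The function $\Phi-\Phi\circ\Theta_B^-$ is $\acal_K$-measurable and bounded by $2$. By Fubini's theorem, the definition of $a$ and Lemma~\ref{lem:weight}(b),
\[
|w_s(R)|\le a\,e^{(\beta+1)s}\Big[\int_{\Gamma(E)}(N+h_E)\,d\nu+2\int_{\Delta(E)}(2N+h_E)\,d\nu\Big]\le a\,e^{(\beta+1)s}(q+\beta)N .
\]
Integrating in $s$, and recalling that $|w_t(H_E\Phi)|\le2$, we obtain
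\[
\frac{e^{-(\beta+1)t}\,|w_t(H_E\Phi)|}{N}\le\min\Big\{\frac2N,\ a\,\frac{q+\beta}{q+\beta+1}\Big\}.
\]
Suppose that $a>0$. If $N>4/a$, the right-hand side is at most $a/2$. If $N\le4/a$, then $q$ is bounded by Lemma~\ref{lem:weight}(a), so the right-hand side is at most $\theta a$ for some $\theta<1$ independent of $E$. Taking the supremum yields $a<a$. Hence $a=0$.

The choice $E=\emptyset$ shows that the laws of $\omega_t$ and $\omega'_t$ agree on $\acal_K$. As $K$ increases to $\rd$, these $\sigma$-fields increase and generate the Borel $\sigma$-field. So the two laws are equal.
\end{proof}

\section{The growth model and the exact condition for uniqueness}\label{sec:complements}

In this section, $G_t$ is built from the times and balls of $\Pi$.

\subsection{Representation by chains}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $S_t=\{\omega^\infty_t=0\}$ and $S_{t-}=\{\omega^\infty_{t-}=0\}$. An i.i.d.\ uniform sequence in $B$ almost surely visits a given Borel set $S$ if $|B\cap S|>0$, and almost surely avoids it otherwise. By Mecke's formula, this holds almost surely for the parents of every event $(s,B,y)$, both with $S=A$ and with $S=S_{s-}$.

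Consider a lineage with $n\ge1$ that ends in $A$. Its events, read in increasing time, form a chain. The first event of this chain has a parent in $A$, so its ball overlaps $A$ in positive volume. Thus $S_t\subseteq G_t(A)$.

Conversely, by Lemma~\ref{lem:basic}(a), an event adds its ball $B$ to the occupied set if $|B\cap S_{s-}|>0$, and otherwise removes a null set from it. Let $Y$ be the union of these countably many null sets and of the set of irregular points. Then $|Y|=0$, and $S_t\setminus Y$ increases with $t$. By induction, each ball of a chain with $|B_1\cap A|>0$ is added when its event occurs. Thus $G_t(A)\setminus Y\subseteq S_t$.

Finally, $|E\cap G_t(A)|>0$ if and only if $|E\cap A|>0$ or some chain in $(0,t]$ has $|B_1\cap A|>0$ and $|B_n\cap E|>0$. The time reversal $s\mapsto t-s$ preserves the law of the events in $(0,t)$ and exchanges the roles of $A$ and $E$.
\end{proof}

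\subsection{Finite and infinite radius measures}

Let $U_t$ be the union of the balls of all events up to time $t$. We use a theorem of Gou\'er\'e \cite[Theorem 2.1]{G}: if $\mu$ is finite and satisfies \eqref{eq:C1}, there is $\varepsilon>0$ such that the connected component of the origin in $U_\varepsilon$ is almost surely bounded. By translation invariance, applied at rational points, all components of $U_\varepsilon$ are then almost surely bounded. The passage from non-explosion to a weight function below is in the spirit of \cite{Sp}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Case 1: $\mu$ is infinite.} The constant process $\omega_t\equiv1$ is a solution for $\lcal^\infty$. We show that $\widetilde\omega_t=1-\un_{U_t}$, which has the same initial value, is another one. It satisfies Lemma~\ref{lem:basic}(b), and $\widetilde\omega_s=\Theta_B^-\widetilde\omega_{s-}$ at every event. The arguments of Section~\ref{sec:construction} therefore show that it is c\`adl\`ag and that
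\[
\Psi(\widetilde\omega_t)-\int_0^t\!\int\big[\Psi(\Theta_B^-\widetilde\omega_s)-\Psi(\widetilde\omega_s)\big]\nu(dB)\,ds
\]
is a martingale for every test function $\Psi$. Since $\mu$ is infinite, almost surely the centres of the events up to time $s$ are dense for every $s>0$. Then $U_s$ is open and dense, and $p_B(\widetilde\omega_s)<1$ for every ball $B$. The inner integral is thus $\lcal^\infty\Psi(\widetilde\omega_s)$, and uniqueness fails.

\emph{Case 2: $\mu$ is finite.} By Section~\ref{sec:uniqueness}, it suffices to find, for each ball $K$, a function $N$ with properties (a) and (b) of Lemma~\ref{lem:weight}.

Let $E\in\ocal$. Finitely many events up to time $\varepsilon$ meet $E$, so $G_\varepsilon(E)$ lies in the union of $E$ and finitely many components of $U_\varepsilon$. It is therefore almost surely bounded. The set $G_{t+s}(E)$ is obtained by growing $G_t(E)$ with the events in $(t,t+s]$. By iteration, $G_t(E)$ is almost surely bounded for all $t$. Put
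\[
T_r(E)=\inf\{t\ge0:G_t(E)\not\subseteq B(0,r)\},\qquad\varphi_r(E)=\esp\,e^{-T_r(E)} .
\]
Then $\varphi_r(E)$ is nondecreasing in $E$ and tends to $0$ as $r\to\infty$.

The process $G_t(E)$ stays at $E$ until the first event with ball in $\Gamma(E)$. If $E\subseteq B(0,r)$, conditioning on this event gives $(1+q(E))\varphi_r(E)=\int_{\Gamma(E)}\varphi_r(E\cup B)\,\nu(dB)$. Otherwise $\varphi_r(E\cup B)=\varphi_r(E)=1$. In both cases,
\begin{equation}\label{eq:phi}
\int_{\Gamma(E)}\big[\varphi_r(E\cup B)-\varphi_r(E)\big]\nu(dB)\le\varphi_r(E).
\end{equation}
Choose $r_1<r_2<\cdots$ with $\varphi_{r_j}(B(0,j))\le2^{-j}$, and set
\[
N(E)=1+\sum_{j\ge1}\varphi_{r_j}(E\cup K)<\infty,\qquad h_E(B)=N(E\cup B)-N(E)\ge0 .
\]
If $N(E)\le n$ for an integer $n$, then $E\subseteq B(0,r_n)$, since otherwise the first $n$ terms of the sum would equal $1$. This gives (a). A ball in $\Gamma(E)\cup\Delta(E)$ meets $E\cup K$. Either it is contained in $E\cup K$, and $h_E(B)=0$, or it belongs to $\Gamma(E\cup K)$. Applying \eqref{eq:phi} to $E\cup K$ and summing over $r=r_j$ gives (b) with $C=1$.
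\end{proof}

\begin{rem}
Case 1 also explains the factor $\Phi$ in Section~\ref{sec:uniqueness}, which is absent from the duality functions of \cite{L}. Let $\mu$ be infinite, $t>0$, and $E$ a Borel set with $|E|>0$. Almost surely some event before time $t$ is centred at a density point of $E$, so $H_E(\widetilde\omega_t)=0$. The fully occupied state has the same property, although $\esp\,\widetilde\omega_t(z)=e^{-\gamma t}>0$. The expectations of the functions $H_E$ alone therefore do not determine a general law on $\ml$.
\end{rem}

\section{A technical lemma}\label{sec:technical}

It remains to justify the definition of the $k$-parent SLFV. The formula for $\lcal^kP_g$ below is the one behind the moment duality of \cite{EVY}. We combine it with the classical iteration of a moment hierarchy.

\begin{lem}\label{lem:finitek}
Assume \eqref{eq:C1} and let $k<\infty$. Any two solutions for $\lcal^k$ with the same initial law have the same law.
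\end{lem}

\begin{proof}
Define $w_t$ as in Section~\ref{sec:uniqueness}. Again it suffices to show that $w_t=0$. For $g\in L^1((\rd)^n)$, let $P_g(\omega)=\int g(z)\prod_{i=1}^n\omega(z_i)\,dz$. By \eqref{eq:L},
\[
\lcal^kP_g(\omega)=\int g(z)\int_{\{B:\ z_i\in B\text{ for some }i\}}\Big[p_B(\omega)^k\prod_{i:\,z_i\notin B}\omega(z_i)-\prod_{i=1}^n\omega(z_i)\Big]\nu(dB)\,dz .
\]
The inner domain has $\nu$-measure at most $n\gamma$, so $|\lcal^kP_g|\le n\gamma\|g\|_1$. If $g$ is a tensor product of functions in $C_c(\rd)$, polarization writes $P_g$ as a linear combination of test functions $\langle\cdot,f\rangle^n$. By linearity and density, $w_t(P_g)=\int_0^tw_s(\lcal^kP_g)\,ds$ for every $g\in L^1$.

Let $a_n(t)\le2$ be the supremum of $|w_t(P_g)|$ over all $g$ of at most $n$ variables with $\|g\|_1\le1$. It is Lipschitz in $t$. In the formula above, fix $B$ and split the $z$-integral according to the set $\{i:z_i\in B\}$. On each piece, each of the two terms has the form $P_{g'}$, where $g'$ has at most $n+k$ variables and $\|g'\|_1$ is at most the integral of $|g|$ over the piece. Summing over the pieces and integrating in $B$ gives
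\[
a_n(t)\le2\gamma n\int_0^ta_{n+k}(s)\,ds .
\]
After $j$ iterations,
\[
a_n(t)\le2\,\frac{(2\gamma t)^j}{j!}\,n(n+k)\cdots(n+(j-1)k).
\]
Choose $t_0>0$ with $2\gamma kt_0<1$. For $t\le t_0$, the right-hand side tends to $0$ as $j\to\infty$, for every $n$. Restarting at $t_0,2t_0,\dots$ gives $a_n\equiv0$. The bounded variables $\langle\cdot,f\rangle$, $f\in C_c(\rd)$, thus have the same mixed moments under both laws at time $t$, and these laws coincide.
\end{proof}

\end{document}
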